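\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Real Adjoint Curves of Three Ellipses and of Convex Polypols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wachspress conjectured that the adjoint curve of a regular rational polypol avoids its interior. This is known to be true for 33 of the 44 configurations of three ellipses, and false for one. We decide the remaining cases: the conjecture holds for exactly 42 configurations. We also extend the description of the real adjoint of a convex polygon to all polypols with hyperbolic boundary. For convex polypols, we determine the degrees of the sides that force the adjoint to be hyperbolic, and those that force it to avoid the interior. Finally, we show that every arrangement of ovals occurs as the part of the adjoint inside some convex polypol.
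\end{abstract}

\tableofcontents

\section{Introduction}

A rational polypol is a plane region bounded by a cycle of arcs on rational curves. Its adjoint curve is the common denominator of Wachspress's barycentric coordinates \cite{Wac75}, and also the numerator of its canonical form in the sense of positive geometry \cite{ABL,KPR}. In both roles one wants to know whether the adjoint can enter the region. \emph{Wachspress's conjecture} \cite{Wac80} asserts that it cannot if the polypol is regular.

\subsection{Previous studies}

Wachspress proved the conjecture for convex polygons, and it holds in total degree at most five \cite[Prop.~3.7]{KPR}. Kohn, Piene, Ranestad, Rydell, Shapiro, Sinn, Sorea and Telen obtained two further results. The adjoint of a convex polygon is hyperbolic, with explicitly described ovals \cite[Thm.~3.8]{KPR}. For polycons bounded by three ellipses there are 44 topological configurations, and the conjecture holds in 33 of them \cite[Thm.~3.14]{KPR}. They left the other eleven open, and asked for conditions that make the adjoint hyperbolic.

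Br\"user \cite{Bru} has since disproved the conjecture with a non-convex polycon bounded by three ellipses, any two of which meet in two real points. He also reports an unfinished plan of Wachspress to replace concave sides by chords and so reduce to convex polycons \cite[Conj.~2.12 and Rem.~2.13]{Bru}. We use that idea in Lemma~\ref{lem:chords}. Mazzucchelli and Raman \cite{MR} studied positive geometries with hyperbolic boundary. For convex polycons with one conic they proved complete monotonicity of the canonical function, which implies the conjecture in that case.

\subsection{Main results and outline}

Section~\ref{sec:forms} expresses the canonical form through its restriction to a line. In Section~\ref{sec:hyp} we deduce that the adjoint is hyperbolic whenever the boundary curve is, and we locate the residual points on its ovals (Theorem~\ref{thm:hyp}). This extends \cite[Thm.~3.8]{KPR} to all convex regular polycons and beyond.

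In Section~\ref{sec:ell} we complete \cite[Thm.~3.14]{KPR}. The conjecture holds in exactly 42 of the 44 configurations of three ellipses (Theorem~\ref{thm:ell}). One exception contains Br\"user's example, and the other is new.

Section~\ref{sec:convex} treats convex polypols with sides of arbitrary degrees $d_1,\dots,d_k$. The answers depend only on $d=\sum d_i$ and $E=\sum\max(d_i-2,0)$. The adjoint is always hyperbolic with respect to the interior if and only if $E=0$ or $d\le4$. It always avoids the interior if and only if $E\le1$ or $d\le5$ (Theorem~\ref{thm:convex}). If the degrees are unbounded, any arrangement of ovals can occur in the interior (Theorem~\ref{thm:univ}).

\section{Canonical Functions of Planar Polypols}\label{sec:forms}

\subsection{Regular polypols and cycles}

A \emph{regular rational polypol} is a compact topological disk $P\subset\R^2$ bounded by $k\ge2$ consecutive arcs $\gamma_1,\dots,\gamma_k$, its \emph{sides}, on distinct irreducible real rational curves $C_i=\{f_i=0\}$. The curve $C=\bigcup C_i$ must miss the interior $P^\circ$. Its only singular points on $\partial P$ must be the \emph{vertices}, which are nodes where consecutive sides meet. In particular, all angles of $P$ are less than $\pi$. The other singular points of $C$ are \emph{residual}. The \emph{type} of $P$ is the cyclic sequence of degrees $d_i=\deg C_i$, and $d=\sum d_i$. If all $d_i\le2$, then $P$ is a \emph{polycon}.

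For an oriented arc $\gamma$ on a rational curve, let $\omega_\gamma$ be the 1-form on the normalization whose only poles are simple, with residue $1$ at the start of $\gamma$ and $-1$ at its end. The \emph{canonical form} $F_\Gamma\,dx\wedge dy$ of a cycle $\Gamma$ of such arcs is the rational 2-form on $\PP^2$ whose only poles are simple poles along their curves, with polar parts $\omega_\gamma\wedge df/f$. Polar parts on the same curve are added. The form is unique because $\PP^2$ has no holomorphic 2-forms, and hence additive in $\Gamma$. For a region $P$ we write $F_P$, orienting $\partial P$ counterclockwise.

By \cite[Prop.~2.2 and Thm.~2.15]{KPR}, the \emph{adjoint} $A_P=\{\alpha_P=0\}$ has degree $d-3$, contains no vertex, and satisfies
\[
F_P=\frac{\alpha_P}{f_1\cdots f_k}
\]
after scaling. Since $F_P\to+\infty$ as we approach a side from within, Wachspress's conjecture for $P$ says that $F_P>0$ on $P^\circ$.

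Let $S$ be the convex segment between an arc of a conic $\{f=0\}$ and its chord on the line $\{\ell=0\}$. If $\ell,f>0$ on $S^\circ$, then
\begin{equation}\label{eq:segment}
F_S=\frac{c}{\ell f}\qquad\text{for a constant }c>0.
\end{equation}

\subsection{Restriction to a line}

Let the origin lie on none of the curves of a cycle $\Gamma$, and write $(x,y)=h^{-1}(\cos\theta,\sin\theta)$. On the line $M$ through the origin with direction $\theta$, the function $h$ is a projective coordinate that equals $\infty$ at the origin. Suppose that $M$ contains no endpoint of an arc and is transversal to all branches of the curves. We index by $j$ the pairs consisting of an arc $\gamma$ and a complex point over $M$ of the normalization of its curve. Let $h_j$ and $\rho_j$ be the values of $h$ and $\omega_\gamma/d\theta$ at that point. The following is a form of the residue theorem.

\begin{lemma}\label{lem:line}
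On $M$, and for every monic quadratic polynomial $W$, we have
\[
h^{-3}F_\Gamma=\sum_j\frac{\rho_j}{h-h_j},\qquad F_\Gamma(0)=\sum_j\rho_jW(h_j).
\]
\end{lemma}

\begin{proof}
The canonical form equals $h^{-3}F_\Gamma\,d\theta\wedge dh$. For general $\theta$ the first identity is the partial fraction expansion of $h^{-3}F_\Gamma$, and it extends by continuity. Expanding at $h=\infty$ gives $\sum\rho_j=\sum\rho_jh_j=0$ and $\sum\rho_jh_j^2=F_\Gamma(0)$.
\end{proof}

A real curve is \emph{hyperbolic} with respect to a real point $p$ not on it if every real line through $p$ meets it only in real points. For a compact convex set $K$ with $0\in K^\circ$, let $h_-<0<h_+$ be the coordinates of the endpoints of $M\cap K$, and put
\begin{equation}\label{eq:W}
W(h)=(h-h_-)(h-h_+).
\end{equation}

\begin{lemma}\label{lem:sign}
Let $\gamma$ be a counterclockwise arc of $\partial K$ on a rational curve that is hyperbolic with respect to all points of $K^\circ$. Let $M$ avoid the endpoints of $\gamma$. Then the branches of this curve along $M$ are real, smooth and transversal to $M$, and the corresponding $h_j$ lie in $[h_-,h_+]$. Moreover $\rho_j>0$ at points of $\gamma$, and $\rho_j<0$ at the other points. In particular, $\rho_jW(h_j)\ge0$.
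\end{lemma}

\begin{proof}
Projection from the origin gives a map from the normalization to $\PP^1$ whose fibers over real points are real. It has no real critical point, since some nearby real value would then have non-real preimages; compare \cite{KS}. Thus $d\theta$ has no zero on the real locus of the normalization, which is a circle. The form $\omega_\gamma$ has no zeros and two simple poles, so $\omega_\gamma/d\theta$ changes sign exactly at the endpoints of $\gamma$. It is positive on $\gamma$. Finally, the curve misses $K^\circ$, and $W$ vanishes at the points of $M\cap\gamma$.
\end{proof}

\section{Hyperbolic Adjoints}\label{sec:hyp}

Suppose that $C$ is hyperbolic with respect to one point of $P^\circ$. By \cite{Gar}, $P$ is then convex and $C$ is hyperbolic with respect to every point of $P^\circ$. This applies to every convex regular polycon, since it lies on the convex side of each of its conics.

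\begin{theorem}\label{thm:hyp}
Let $P$ be a regular rational polypol such that $C$ is hyperbolic with respect to a point of $P^\circ$. Then $A_P$ is hyperbolic with respect to every point of $P^\circ$. In particular, it misses $P^\circ$.

Assume also that $C$ has no real point of multiplicity three or more. Then $A_P$ has no real singularity. Its real locus consists of $\lfloor(d-3)/2\rfloor$ nested ovals around $P$, together with a pseudoline if $d$ is even. Let $r$ be a real residual point, and let an open projective segment from a general point of $P^\circ$ to $r$ meet $C$ in $m$ points. Then $r$ lies on the $m$-th oval from the inside if $m<d/2-1$, and on the pseudoline if $m=d/2-1$.
\end{theorem}

\begin{proof}
Take any point of $P^\circ$ as the origin, let $K=P$, and let $M$ avoid the vertices. Let $h_-=t_1<\dots<t_l=h_+$ be the distinct values of the $h_j$, and $\mu_1,\dots,\mu_l$ their multiplicities. By Lemma~\ref{lem:sign}, $\mu_i$ is the multiplicity of $C$ at the point $t_i$. Hence $\mu_1=\mu_l=1$, and $l\ge3$ because $d\ge3$. Lemmas~\ref{lem:line} and~\ref{lem:sign} give $F_P(0)>0$ and
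\[
h^{-3}F_P=\sum_{i=1}^l\frac{\sigma_i}{h-t_i},\qquad \sigma_2,\dots,\sigma_{l-1}<0<\sigma_1,\sigma_l .
\]
So $\alpha_P|_M$ vanishes in each of the $l-3$ intervals $(t_2,t_3),\dots,(t_{l-2},t_{l-1})$, and to order $\mu_i-1$ at $t_i$. This accounts for $l-3+d-l=d-3$ zeros. All zeros are therefore real, and those in the intervals are simple. By continuity the zeros are real on lines through vertices as well, which proves hyperbolicity.

If all $\mu_i\le2$, then all zeros on $M$ are simple. Every real point of $A_P$ lies on such a line $M$ for a suitable choice of origin, so it is nonsingular. A hyperbolic curve without real singularities has the stated ovals and pseudoline; see \cite[Thm.~5.2]{HV}. By the list of zeros above, $r$ is the $m$-th point of $A_P$ along the given segment. This proves the last assertion.
\end{proof}

\section{Three Ellipses}\label{sec:ell}

Consider three ellipses $C_1,C_2,C_3\subset\R^2$, bounding closed disks $D_i$. As in \cite{KPR}, we assume that they have no common real point and that any two meet transversally, in two or four real points. The \emph{intersection type} lists these three numbers. The \emph{outer-arc type} lists, in decreasing order, the number of arcs that each ellipse contributes to the boundary of $D_1\cup D_2\cup D_3$.

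The catalog in \cite[App.~A]{KPR} contains 44 topological configurations. Exactly one has intersection type $(222)$ and outer-arc type $211$, and exactly one has intersection type $(224)$ and outer-arc type $321$. We call these $(222)$--$211$ and $(224)$--$321$.

\begin{theorem}\label{thm:ell}
Let $P$ be a regular polycon bounded by three such ellipses. If $A_P$ meets $P^\circ$, then $P$ lies inside exactly one of the ellipses, and the configuration is $(222)$--$211$ or $(224)$--$321$. Both configurations contain counterexamples. Hence Wachspress's conjecture holds for exactly $42$ of the $44$ configurations.
\end{theorem}

\subsection{Reduction to two concave sides}

We call $\gamma_i$ \emph{convex} if $P\subset D_i$ and \emph{concave} otherwise. Let $S_i\subset D_i$ be the segment between $\gamma_i$ and its chord.

\begin{lemma}\label{lem:chords}
If the line spanned by the chord of each concave side misses $P^\circ$, then $F_P>0$ on $P^\circ$.
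\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hyp} we may assume that some side is concave. Let $K$ be the convex hull of $P$, and let $\Gamma$ be obtained from $\partial P$ by replacing each concave side with its chord. The line of such a chord supports $K$, with $P$ and $S_i$ on the same side of it. The arc $\gamma_i$ has $S_i$ on its right, so the chord has $S_i$, and hence $K$, on its left. Thus every arc of $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:sign}, and Lemma~\ref{lem:line} gives $F_\Gamma\ge0$ on $P^\circ$.

Now $F_P=F_\Gamma-\sum F_{S_i}$, summed over the concave sides. By \eqref{eq:segment} each of these $F_{S_i}$ is negative on $P^\circ$, which lies outside $D_i$ and on the same side of the chord as $S_i$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $A_P$ meets $P^\circ$. Then exactly two sides, say $\gamma_1$ and $\gamma_2$, are concave. If $T$ is the triangle spanned by the vertices, then $S_3$ is the union of $P$, $T$, $S_1$ and $S_2$. These four sets have disjoint interiors, and the common vertex $o$ of $\gamma_1$ and $\gamma_2$ lies in $S_3^\circ$.
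\end{lemma}

\begin{proof}
The chord of a concave side $\gamma_i$ lies in $D_i$, so it misses $P^\circ$. If one of its endpoints lies on a convex side $\gamma_j$, its extension beyond that endpoint leaves $D_j$ and also misses $P^\circ$. So Lemma~\ref{lem:chords} applies if at most one side is concave. If all three are concave, the extreme points of the convex hull of $P$ are vertices. Then $P\subset T$, and the lemma applies again.

Thus exactly two sides are concave. Their chords and $\gamma_3$ bound a region $\widehat P\subset D_3$. Comparing winding numbers shows that $\widehat P$ is the union of $P$, $S_1$ and $S_2$, with disjoint interiors. If $o\notin S_3^\circ$, then $\widehat P$ is convex, and Lemma~\ref{lem:chords} applies once more. So $o\in S_3^\circ$, and $\widehat P$ is the closure of $S_3\setminus T$.
\end{proof}

\subsection{A normal form}

In the situation of Lemma~\ref{lem:two}, let $v_i$ be the common vertex of $\gamma_i$ and $\gamma_3$. Send the line $v_1v_2$, which misses $P^\circ$, to infinity. Choose coordinates in which the chords $ov_1$ and $ov_2$ are the negative $x$-axis and the negative $y$-axis. Then $T$ is the negative quadrant, and $C_3$ is a hyperbola with
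\[
f_3=(a-x)(b-y)-c,\qquad S_3=\{x<a,\ y<b,\ f_3\ge0\},\qquad c>0.
\]

The coordinate $y$ is the projection from $v_1$, so it is injective on $C_1$. Since $S_1\subset S_3$ lies across the negative $x$-axis from $T$, we have $0\le y<b$ on $\gamma_1\setminus\{v_1\}$. The tangent of $C_1$ at $v_1$ is therefore a line $y=y_0$ with $0<y_0\le b$, and $y_0\neq b$ by transversality. We rescale $y$ so that $y_0=1$, and treat $C_2$ and $x$ in the same way. Then $a,b>1$, and the two conics have equations
\[
f_1=x+yu_1,\quad f_2=y+xu_2,\qquad u_1=s_1+\nu_1y-x,\quad u_2=s_2+\nu_2x-y,
\]
with real constants $s_i,\nu_i$. Putting $\kappa_i=s_i+\nu_i$, they are the graphs $x=X_1(y)$ and $y=X_2(x)$ of
\[
X_i(t)=\frac{t(s_i+\nu_it)}{t-1}=\nu_it+\kappa_i+\frac{\kappa_i}{t-1}.
\]
The sides $\gamma_1,\gamma_2$ are the parts with $0\le t<1$. As $X_i(t)\to-\infty$ along them, we have $\kappa_i>0$. Each $f_i$ is positive on $P^\circ$; for $i=1,2$ this is because $f_i$ is negative on the open chord.

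We have $F_T=1/(xy)$ and $F_P=F_{S_3}-F_T-F_{S_1}-F_{S_2}$. The constants in \eqref{eq:segment} are fixed by the cancellation of the poles along the three chords. This gives
\begin{equation}\label{eq:normal}
F_P=\frac1{f_3}-\frac1{xy}+\frac1{yf_1}+\frac1{xf_2}=\frac1{f_3}+\frac{1-u_1u_2}{f_1f_2}.
\end{equation}

\begin{lemma}\label{lem:nu}
If $A_P$ meets $P^\circ$, then $\nu_1>0$, $\nu_2>0$ and $\nu_1\nu_2>1$.
\end{lemma}

\begin{proof}
Let $p=(x,y)\in P^\circ$ be a zero of $F_P$. By \eqref{eq:normal}, $u_1u_2>1$ at $p$. If $u_1,u_2<0$ there, then $x>|u_1|y$ and $y>|u_2|x$. These inequalities force $x,y<0$, whereas $p\notin T$. So $u_1,u_2>0$ at $p$.

On $\gamma_1$ we have $f_2=y(1-u_1u_2)$, and away from $o$ both $f_2$ and $y$ are positive. By continuity and symmetry, $u_1u_2\le1$ on $\gamma_1\cup\gamma_2$.

If the assertion fails, there are $e_1,e_2>0$ with $e_1\ge\nu_1e_2$ and $e_2\ge\nu_2e_1$. Along the ray from $p$ in the direction $(-e_1,-e_2)$, neither $u_1$ nor $u_2$ decreases. The ray therefore misses $\gamma_1\cup\gamma_2$. It also stays in $S_3^\circ$, so it never leaves $P$. But it eventually enters $T^\circ$, a contradiction.
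\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:ell}]
We use Lemmas~\ref{lem:two} and~\ref{lem:nu}.

\emph{Step 1. The conics $C_1$ and $C_2$ have two real intersection points.}
Their points at infinity are $(1:0),(\nu_1:1)$ and $(0:1),(1:\nu_2)$, which are all distinct. Let $(x,y)\ne o$ be a real point of $C_1\cap C_2$. It lies on no side, so $x,y\notin[0,1]$. If $y>1$, then $x=X_1(y)>\nu_1y>0$. Hence $x>1$ and $y>\nu_2x$, contradicting $\nu_1\nu_2>1$. By symmetry we conclude that $x,y<0$. With $t=|x|/|y|$, the two equations become
\[
t=\nu_1-\frac{\kappa_1}{1+|y|},\qquad \frac1t=\nu_2-\frac{\kappa_2}{1+|x|}.
\]
They make $|y|$ an increasing and $|x|$ a decreasing function of $t$. So $t=|x|/|y|$ has at most one solution. Thus there is exactly one real intersection point $r\ne o$, and it lies in $T^\circ$.

\emph{Step 2. At most one of $C_1,C_2$ meets $C_3$ in four real points.}
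A real point of $C_1\cap C_3$ other than $v_1$ is finite and not on $\gamma_3$, so it has $y>b$. Its $y$-coordinate is a root of
\[
(y-b)\bigl(\nu_1y^2+(s_1-a)y+a\bigr)-c(y-1).
\]
The three roots sum to $b+(a-s_1)/\nu_1$. If they are all real, then
\begin{equation}\label{eq:four}
a>2b\nu_1+s_1>(2b-1)\nu_1>b\nu_1 .
\end{equation}
In the same way, four real points on $C_2\cap C_3$ imply $b>a\nu_2$. Together these would give $\nu_1\nu_2<1$.

\emph{Step 3. The outer arcs.}
The set $C_1\cap D_2$ is the arc of $C_1$ from $o$ to $r$ that does not contain $\gamma_1$. On it $y\le0$, so by Step~2 it does not meet $C_3$. Hence it lies in $D_3^\circ$. The same holds for $C_2\cap D_1$, so $D_1\cap D_2\subset D_3^\circ$.

Let $C_i$ meet $C_3$ in $2n_i$ real points, for $i=1,2$. The $n_i$ arcs of $C_i\setminus D_3$ are then all outer arcs. The $n_1+n_2$ arcs that $D_1$ and $D_2$ cover on $C_3$ are disjoint, so $C_3$ has $n_1+n_2$ outer arcs. By Step~2, $(n_1,n_2)$ is $(1,1)$, $(2,1)$ or $(1,2)$. This yields $(222)$--$211$ or $(224)$--$321$.
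\end{proof}

\subsection{The two exceptional configurations}

Take the normal form with $s_1=s_2=0$, $\nu_i>0$ and $c<\min\{a(b-1),\,b(a-1)\}$. Then
\[
\gamma_1\subset\{x\le0\le y<1\},\qquad \gamma_2\subset\{y\le0\le x<1\},
\]
and the affine parts of both arcs lie in $S_3^\circ$. The parts $t<0$ of $C_1$ and $C_2$ lie in $T^\circ$. The parts $t>1$ miss $S_3$ provided that $X_1>a$ on $(1,b)$ and $X_2>b$ on $(1,a)$. Under these conditions the closure of $S_3\setminus(T\cup S_1\cup S_2)$ is a regular polycon, and it contains the part of $S_3$ in the positive quadrant. Note that $X_i(t)=\nu_it^2/(t-1)\ge4\nu_i$ for $t>1$.

The inequalities verified below are strict. So we may perturb the conics, if necessary, to make all intersections transversal.

\begin{example}\label{ex:222}
Let $\nu_1=\nu_2=4$, $a=b=3$ and $c=1$. The conditions above hold, and \eqref{eq:normal} gives $F_P(1,1)=\frac13-\frac12<0$. The line $x+y=6$ has no real point on any of the conics, so they are ellipses in its complement. Since \eqref{eq:four} and its analogue for $C_2$ fail, the configuration is $(222)$--$211$. By the first assertion of Theorem~\ref{thm:ell}, this is also the configuration of Br\"user's counterexample \cite[Ex.~2.10]{Bru}.
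\end{example}

\begin{example}\label{ex:224}
Let $\nu_1=1$, $\nu_2=26$, $a=5$, $b=\frac65$ and $c=\frac1{20}$. The conditions hold, because $X_1$ decreases to $\frac{36}5$ on $(1,b)$. We find
\[
F_P\bigl(\tfrac14,\tfrac12\bigr)=\tfrac{40}{131}-\tfrac23<0 .
\]
On the line $x+5y=11$ we have
\[
f_1=6y^2-16y+11,\qquad 5f_2=131x^2-12x+11,\qquad f_3=-\tfrac15(x-5)^2-\tfrac1{20}.
\]
None of these has a real zero, so the conics are ellipses in the complement of this line. The function $(y-b)(X_1(y)-a)-c$ has signs $-,+,-,+$ at $y=\frac65,\frac54,2,\infty$. Hence $C_1$ meets $C_3$ in four real points, and the configuration is $(224)$--$321$.
\end{example}

These two examples finish the proof of Theorem~\ref{thm:ell}.

\section{Convex Polypols}\label{sec:convex}

\begin{theorem}\label{thm:convex}
Fix a type $(d_1,\dots,d_k)$ with $k\ge2$, and put $E=\sum_i\max(d_i-2,0)$.
\begin{enumerate}
\item[\rm(a)] Every convex regular rational polypol of this type has an adjoint that is hyperbolic with respect to its interior points if and only if $E=0$ or $d\le4$.
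\item[\rm(b)] Wachspress's conjecture holds for all convex regular rational polypols of this type if and only if $E\le1$ or $d\le5$.
\end{enumerate}
\end{theorem}

We prove the theorem at the end of Subsection~\ref{ssec:raise}.

\subsection{One cubic side}

\begin{proposition}\label{prop:cubic}
Let $P$ be a convex regular rational polypol with one cubic side, all other sides lying on lines or conics. Then $F_P>0$ on $P^\circ$.
\end{proposition}

\begin{proof}
\emph{Step 1. Nonnegativity.}
Let the side $\gamma$ run from $v=(v_1,v_2)$ to $w=(w_1,w_2)$ on the cubic $\{f=0\}$, and let $n$ be the singular point of the cubic. By continuity it suffices to prove $F_P\ge0$ at a general point of $P^\circ$. Take that point as the origin, and the line $M$ joining it to $n$ as the $y$-axis. Then $M$ contains no vertex, and it cuts the cubic in $2n+r$ for a real point $r$. The coordinates $h_n,h_r$ lie in $[h_-,h_+]$, where we use \eqref{eq:W} with $K=P$.

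Let $\ell=1-ax-by$ be the equation of the chord $vw$. The chord meets $M$ at $h=b$, and its weight $\omega/d\theta$ there is $\tau=v_2/v_1-w_2/w_1$. For every $t$, the line through $v$ and the point $h=t$ of $M$ has equation $1-\psi_v(t)x-ty=0$, and similarly for $w$. Here
\begin{equation}\label{eq:psi}
\psi_v(t)=\frac{1-tv_2}{v_1},\qquad \psi_v(t)-\psi_w(t)=\tau(b-t).
\end{equation}
Let $\ell_v,\ell_w$ be these equations for $t=h_n$. The segment $S$ between $\gamma$ and its chord has the canonical form
\[
d\log\frac{\ell_v}{\ell_w}\wedge d\log\frac{f}{\ell\,\ell_v^2}.
\]
Indeed, this form has the required residues along the cubic and the chord. It has no pole along $\ell_w=0$, because $f/(\ell\ell_v^2)$ is constant on that line. It is unchanged if we replace $\ell_v^2$ by $\ell_w^2$, so it has no pole along $\ell_v=0$ either.

On $M$, the function $f/(\ell\ell_v^2)$ is proportional to $(1-h_ry)/(1-by)$. With \eqref{eq:psi} this gives $F_S(0)=-\tau(b-h_n)(b-h_r)$. Apply Lemma~\ref{lem:line} to the cycle in which $\gamma$ is replaced by its chord, and Lemma~\ref{lem:sign} to the other sides. We obtain
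\begin{equation}\label{eq:cubic}
F_P(0)\ge\tau\bigl[(b-h_-)(b-h_+)-(b-h_n)(b-h_r)\bigr].
\end{equation}

Suppose first that $M$ misses $\gamma$. The slope $y/x$ then increases along $\gamma$, so $\tau<0$. The line $vw$ meets $P$ only in the chord, which misses $M$, so $b\in[h_-,h_+]$. For $h_n,h_r\in[h_-,h_+]$, the product $(b-h_n)(b-h_r)$ is at least $(b-h_-)(b-h_+)$. Hence the right side of \eqref{eq:cubic} is nonnegative.

Otherwise $\gamma$ crosses $M$ exactly once, at $r$. After a half-turn we may assume that $h_r=h_+$, and then $v_1>0>w_1$. The right side of \eqref{eq:cubic} equals $(\psi_v(h_+)-\psi_w(h_+))(h_n-h_-)$. If $a_+x+h_+y\le1$ is a supporting half-plane of $P$ at $r$, then $\psi_v(h_+)\ge a_+\ge\psi_w(h_+)$. So $F_P(0)\ge0$ in this case too.

\emph{Step 2. Strictness.}
Suppose that $F_P(p)=0$ for some $p\in P^\circ$. We perturb a side other than $\gamma$, keeping its endpoints. A small perturbation of either kind below preserves convexity and regularity.

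If the side lies on a conic $\{g=0\}$ and has chord $\{\ell=0\}$, replace $g$ by $g+t\ell$. By \eqref{eq:segment}, this changes $F_P$ by $-ct/(g(g+t\ell))$, which is negative at $p$ for small $t$ of one sign. If the side is linear, bend it outwards into an arc of a very flat parabola whose convex side contains $P$. This adds the function \eqref{eq:segment} of a thin segment, which is negative on $P^\circ$. In both cases we contradict Step~1.
\end{proof}

\subsection{Three examples}

Let $\mathcal C$ be the class of convex regular rational polypols whose nonlinear sides have nowhere vanishing curvature. The following examples belong to $\mathcal C$.

\begin{example}[type $(1,1,3)$]\label{ex:113}
Let $P=\{|x|\le y\le5/(4+x^2)\}$. Its five residual points are the point $(0:1)$ at infinity and the points with $y=\pm x$ and $x^2\pm x+5=0$. So $\alpha_P=x^2+y+5$. Horizontal lines through $P$ meet $A_P$ in non-real points. Thus $A_P$ is not hyperbolic with respect to any point of $P$.
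\end{example}

\begin{example}[type $(1,1,4)$]\label{ex:114}
We perturb a double parabola. For small $\eps>0$ let
\[
f=(y-x^2+\eps)^2-\eps^2(2-x^2).
\]
The substitution $\eps\eta=y-x^2+\eps$ turns this quartic into the circle $x^2+\eta^2=2$, so it is rational. Let $P$ be bounded by the arc $y=x^2+\eps(\sqrt{2-x^2}-1)$, $|x|\le1$, and by the lines $y=4x-3$ and $y=3x+4$. It is convex, with vertices $(\pm1,1)$ and $(7,25)$.

The affine real points of the quartic have $|x|\le\sqrt2$. For $|x|\le1$ the second branch is below the side, and for $1<x\le\sqrt2$ both branches satisfy $y<x^2<4x-3$. So $P$ is regular. We claim that
\[
F_P=\frac{2(y-x^2+2\eps)}{(1-x^2)f}+\frac{6}{(x-1)(7-x)(y-4x+3)}+\frac{8}{(x+1)(7-x)(3x+4-y)}.
\]
The residue on the quartic is $(\eta+1)\,dx/((1-x^2)\eta)$, whose only poles are at the two vertices, with residues $\pm1$. The residues on the two lines are also correct. The poles along $x=\pm1$ and $x=7$ cancel. Each term has degree at most $-3$, so there is no pole at infinity. This proves the claim.

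As $\eps\to0$, the first term tends to $2/((1-x^2)(y-x^2))$. The limit of $F_P$ thus has a simple pole along the arc $y=x^2$, $3<x<4$, which lies in $P^\circ$. Hence $F_P$ takes negative values on $P^\circ$ for small $\eps$.
\end{example}

\begin{example}[type $(3,3)$]\label{ex:33}
Put $q=1-x^2-y^2$ and $G(x,z)=(z-2x)(z-4x)$. For small $\eps>0$ let
\[
f_\pm=(1\pm y)\,q\mp\eps y\,G(x,1\pm y).
\]
These cubics are mirror images in the $x$-axis. The cubic $f_+=0$ has an isolated real node at $(0,-1)$, and it is parametrized by
\[
y=\frac{1-u^2}{1+u^2+\eps G(u,1)},\qquad x=u(1+y).
\]
The arc $|u|\le1$ is $C^2$-close to the upper unit semicircle and satisfies $0\le y<1$. Together with its mirror image it bounds a region $P$. Since $G(\pm1,1)>0$, the angles at $(\pm1,0)$ are less than $\pi$, so $P$ is convex. Expanding gives
\begin{equation}\label{eq:33}
(1+y)f_--(1-y)f_+=2\eps y\,\alpha,\qquad \alpha=(1-y^2)(1-6x)+8x^2.
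\end{equation}

We check regularity. The nodes lie outside $P$. A point of $f_+=0$ with $1<|u|<\infty$ has $-1<y<0$ and $G(u,1)>0$, hence $q<0$. Therefore
\[
\frac{\alpha}{1-y^2}\ge1-6x+8\max(1,x^2)>0,
\]
and \eqref{eq:33} gives $f_-<0$ at this point. But $f_-\ge0$ on the lower half of $P$, so the point is not in $P$. By symmetry, $P$ is regular.

The upper half of $P$ has type $(1,3)$. Its adjoint is the line $y=-1$, which joins the node to the third intersection point of the cubic with the $x$-axis. The two halves therefore have canonical functions $\pm2(1\pm y)/(yf_\pm)$. By \eqref{eq:33}, their sum is $F_P=4\eps\alpha/(f_+f_-)$. Since $\alpha(\frac13,0)=-\frac19$, this function is negative at an interior point.
\end{example}

\subsection{Raising the degrees}\label{ssec:raise}

\begin{lemma}\label{lem:raise}
Let $P\in\mathcal C$. Modify its type in one of the following ways.
\begin{enumerate}
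\item[\rm(i)] Insert an entry $1$ between two consecutive entries.
\item[\rm(ii)] If $k\ge3$, replace two adjacent entries $1$ and $m$ by one entry $m+1$.
\end{enumerate}
Then there are polypols $P_\eps\in\mathcal C$ of the new type that converge to $P$. Suitably scaled, $\alpha_{P_\eps}$ converges to $\alpha_P$ times the equation of a line missing $P^\circ$ in case {\rm(i)}, and to $\alpha_P$ in case {\rm(ii)}.
\end{lemma}

\begin{proof}
For (i), take a line that meets $P$ only at the given vertex and is transversal to both sides there. Move it slightly inwards and cut off the corner. The 1-form of the new side tends to zero away from the vertex, and the 1-forms of the old sides converge.

For (ii), place the common vertex at the origin. Let the linear side be $\{te:0\le t\le1\}$. Let the other side be $\phi([0,1])$, where $\phi$ is a real birational parametrization with $\phi(0)=0$. After a reflection, we may assume that it follows the linear side counterclockwise. The map $(t,s)\mapsto te+\phi(s)$ from $\PP^1\times\PP^1$ to $\PP^2$ is a morphism near $\{ts=0\}$. Let $C_\eps$ be the image of $\{ts=\eps\}$. As $\eps\to0$, the image cycles converge to the reduced union of the two curves. So $C_\eps$ is a rational curve of degree $m+1$ for small $\eps>0$.

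Since $k\ge3$, the origin is the only singular point of that union on $P$. Near the origin, $(t,s)$ are local coordinates in which $P=\{t,s\ge0\}$ and $C_\eps=\{ts=\eps\}$. Elsewhere near $P$, the curve $C_\eps$ is a small deformation of a smooth curve. Rounding off the corner along $C_\eps$ therefore gives a regular polypol $P_\eps$.

Write $[\cdot,\cdot]$ for the determinant. The curvature of $s\mapsto\phi(s)+\eps e/s$ has the sign of
\[
[\phi',\phi'']+\eps s^{-3}\bigl(2[\phi',e]+s[\phi'',e]\bigr),
\]
and $[\phi'(0),e]>0$. If $m=1$, we choose $\phi$ linear, and this expression is positive. If $m>1$, both terms are positive for small $s$, and for the remaining $s$ the first term dominates. Hence $P_\eps\in\mathcal C$.

The new side runs from $t=t_\eps$ to $s=s_\eps$, where $t_\eps,s_\eps\to1$. Its 1-form is $d\log\frac{s-\eps/t_\eps}{s-s_\eps}$. In the coordinates $s$ and $t$ this converges to $d\log\frac{s}{s-1}$ and $d\log\frac{t-1}{t}$, the forms of the two old sides.

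In both cases, Lemma~\ref{lem:line} for a general line shows that $F_{P_\eps}\to F_P$ at general points. Multiplying by the convergent equations of the boundary curves proves the claim on the adjoints, which are polynomials of bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The case $E=0$ is covered by Theorem~\ref{thm:hyp}, and $E=1$ in (b) is Proposition~\ref{prop:cubic}. For $d\le5$ the conjecture holds by \cite[Prop.~3.7]{KPR}. For $d\le4$ the adjoint has degree at most one, so it is then hyperbolic as well.

Conversely, consider two properties: the adjoint changes sign in the interior, and the adjoint has non-real points on a real line through an interior point. Each persists under the operations of Lemma~\ref{lem:raise}. By first inserting lines and then merging them into neighbouring sides, we obtain:
\begin{itemize}
\item from $(1,1,3)$, every type with $d\ge5$ and some $d_i\ge3$;
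\item from $(1,1,4)$, every type with $d\ge6$ and some $d_i\ge4$;
\item from $(3,3)$, every type with two entries at least $3$.
\end{itemize}
With Example~\ref{ex:113}, the first family gives the converse in (a). The other two families together contain all types with $d\ge6$ and $E\ge2$. So Examples~\ref{ex:114} and~\ref{ex:33} give the converse in (b).
\end{proof}

\subsection{Arbitrary ovals}

Without a bound on the degrees, convexity places no restriction on the ovals inside $P$.

\begin{theorem}\label{thm:univ}
Let $Z$ be a finite union of disjoint smooth ovals in the open unit disk. There is a convex regular rational polypol $P$ with two sides, arbitrarily close to the disk, such that $A_P\cap P$ is a smooth curve isotopic and arbitrarily close to $Z$.
\end{theorem}

\begin{proof}
Let $q=1-x^2-y^2$. Choose a smooth function $g$ that equals $1$ near the unit circle and has $Z$ as its regular zero set in the disk. Approximate $(g-1)/q^2$ in the $C^1$-norm by a polynomial $\partial_xg_1$. Then the zero set of $N=1+q^2\partial_xg_1$ in the closed disk is regular, and is isotopic and close to $Z$. The polynomial vector field $Y=\frac12(x\partial_x+y\partial_y)+qg_1\partial_x$ satisfies
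\[
q\dv Y-Y(q)=N,\qquad Y(q)=-1\ \text{ on }\{q=0\}.
\]

Following Anders\'en and Lempert \cite{AL}, write $Y$ as a finite sum of fields $(a(\xi)+c(\xi)\eta)\,\partial_\eta$. Here $a,c$ are polynomials, and $(\xi,\eta)$ are linear coordinates depending on the summand. This is possible because powers of linear forms span all polynomials. Indeed, the fields $c(\xi)\eta\,\partial_\eta$ can match $\dv Y$. The remainder is then Hamiltonian, and its Hamiltonian is a sum of such powers.

To each summand we attach the map
\[
(\xi,\eta)\mapsto\Bigl(\xi,\ \frac{\eta+\eps y\,a(\xi)}{1-\eps y\,c(\xi)}\Bigr).
\]
For small $\eps>0$ it is birational, being fractional linear in $\eta$, and it fixes the line $y=0$ pointwise. Let $\Psi$ be the composition of these maps. On a fixed neighbourhood $U$ of the closed disk, $\Psi$ is an isomorphism onto its image, and $\Psi=\mathrm{id}+\eps y\,(Y+O(\eps))$. All error terms are analytic in $(\eps,x,y)$. It follows that
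\[
\tilde q:=q\circ\Psi=q+\eps y\,(Y(q)+O(\eps)),\qquad
\Psi^*\frac{dx\wedge dy}{y}=\bigl(1+\eps y\,(\dv Y+O(\eps))\bigr)\frac{dx\wedge dy}{y}.
\]

In $U$, the set $\{\tilde q=0\}$ coincides with the strict transform of the circle, which is a rational curve. It is a strictly convex oval. It crosses the circle transversally at $(\pm1,0)$, and lies inside it for $y>0$ and outside it for $y<0$. So $P=\{q\ge0,\ \tilde q\ge0\}\cap U$ is a convex regular rational polypol. Its lower half is the lower half-disk, and its upper half is the preimage of the upper half-disk.

The two half-disks have canonical forms $\pm\Omega_0$, where $\Omega_0=2\,dx\wedge dy/(yq)$. We claim that $\Psi^*\Omega_0$ is the canonical form of the upper half of $P$. It has the right residues. Moreover, $\Psi^{-1}$ is resolved by blow-ups away from $(\pm1,0)$, the only singular points of the polar divisor of $\Omega_0$. Such blow-ups create no new poles, which proves the claim. Therefore
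\[
F_P\,dx\wedge dy=\Psi^*\Omega_0-\Omega_0=\frac{2\eps\,(N+O(\eps))}{q\,\tilde q}\,dx\wedge dy .
\]
For small $\eps$, the curve $A_P\cap P$ is thus a small deformation of $\{N=0\}$.
\end{proof}

\section{Outlook}

\paragraph{Real residual points.}
In both exceptional configurations of Theorem~\ref{thm:ell}, the two concave ellipses have non-real intersection points. Does Wachspress's conjecture hold for every regular polycon, with any number of sides, all of whose residual points are real?

\paragraph{Interior ovals.}
The proof of Theorem~\ref{thm:univ} gives no useful bound on the degree. How many ovals of the adjoint can lie inside a convex regular polypol of total degree $d$?

\end{document}
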